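\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,euscript}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fz}{\mathfrak z}
\newcommand{\eD}{\EuScript D}
\newcommand{\eE}{\EuScript E}
\newcommand{\eF}{\EuScript F}
\newcommand{\eL}{\EuScript L}
\newcommand{\eM}{\EuScript M}
\newcommand{\eV}{\EuScript V}
\newcommand{\U}{\mathrm U}
\newcommand{\D}{\mathrm D}
\newcommand{\Loc}{\mathrm{Loc}}
\newcommand{\tLoc}{\widetilde{\mathrm{Loc}}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
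\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\tr}{tr}

\title[Regularity of $(\fg,\fk)$-modules of finite type]{Regularity and singular supports of $(\fg,\fk)$-modules of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Notation and definitions}\label{Snot}
The ground field is $\C$. We fix a semisimple Lie algebra $\fg$ and a subalgebra $\fk$ which is reductive in $\fg$. Let $G$ be the simply connected group of $\fg$, $B\subset G$ a Borel subgroup, $T=B/[B,B]$ and $\fh=\mathrm{Lie}\,T$. Let $W$ be the Weyl group and $\rho$ the half-sum of the roots of $B$. We regard $X=G/B$ as the variety of Borel subalgebras of $\fg$.

A weight $\nu\in\fh^*$ defines a character of every Borel subalgebra $\fb$, and hence a Verma module $\mathrm M_\fb(\nu)=\U(\fg)\otimes_{\U(\fb)}\C_\nu$. We write $\chi_\lambda$ for the central character of $\mathrm M_\fb(\lambda-\rho)$. Let $\eD^\lambda(X)$ be the corresponding sheaf of twisted differential operators, normalized so that $\eD^{-\rho}(X)$ is the untwisted sheaf $\eD(X)$. Put $\Loc_\lambda M=\eD^\lambda(X)\otimes_{\U(\fg)}M$.

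\begin{definition} A $\fg$-module is a {\it $(\fg,\fk)$-module of finite type} if $\fk$ acts on it locally finitely and every simple $\fk$-module has finite Jordan--H\"older multiplicity in it.\end{definition}

Some statements involve a group. In them $K$ is a connected reductive group with Lie algebra $\fk$, the inclusion $\fk\subset\fg$ comes from a homomorphism $\iota:K\to G$, and $\zeta$ is a character of $\fk$. We put $d=\dim K$.

\begin{definition} A {\it $(\fg,K,\zeta)$-module} is a $\fg$-module with a rational action of $K$ whose differential is $y\mapsto y-\zeta(y)$, $y\in\fk$.\end{definition}

Every simple $(\fg,\fk)$-module of finite type is of this kind once $\fk$ is replaced by its algebraic hull, see Lemma~\ref{Lhull}.

For an element $y$ of the Lie algebra of a group, $R_y$ is the corresponding left invariant vector field. Let $V$ be a $\fg$-module. On the space $\C[K]\otimes V$ of regular maps $F:K\to V$ we define commuting actions of $\fg$ and $\fk$:
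\begin{equation}\label{Eact}
(x\cdot F)(k)=(\Ad(k^{-1})x)F(k),\qquad y*F=R_yF+(y-\zeta(y))F.
\end{equation}

\begin{definition} The {\it Bernstein functor} sends $V$ to the $\fg$-module
$$\Pi_\zeta V=(\C[K]\otimes V)\big/\,\fk*(\C[K]\otimes V).$$
We call $\mathrm P_\zeta(\fb,\nu)=\Pi_\zeta\mathrm M_\fb(\nu)$ a {\it principal series module}.\end{definition}

The inverse image of a $\eD^\lambda(X)$-module under $G\to X$ is an ordinary $\eD(G)$-module. We use this to define regularity in the twisted case.

\begin{definition} A $\eD^\lambda(X)$-module is {\it regular holonomic} if its inverse image on $G$ is. A simple regular holonomic module is {\it of geometric origin} if the perverse sheaf attached to its inverse image is of geometric origin in the sense of~\cite[6.2.4]{BBD}. This means that the sheaf is obtained from the constant sheaf on a point by the six operations and by passing to simple constituents of perverse cohomology.\end{definition}

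We denote by $\mathrm V(M)\subset\fg^*$ the associated variety of a finitely generated $\fg$-module $M$, and by $\eV(\eM)\subset\mathrm T^*X$ the singular support of a coherent $\eD^\lambda(X)$-module $\eM$. Let $\phi_X:\mathrm T^*X\to\fg^*$ be the moment map and $\mathrm N_K(\fg^*)=\{\xi\mid 0\in\overline{K\xi}\}$ the null cone. Put
$$\Lambda=\phi_X^{-1}\big(\fk^\perp\cap\mathrm N_K(\fg^*)\big).$$

Finally, the {\it inertia variety} is
$$I=\{(k,x)\in K\times X\mid kx=x\}.$$
For $(k,x)\in I$ the element $\iota(k)$ lies in the Borel subgroup fixing $x$, so it has an image $t(k,x)\in T$. Let $\eL_{\lambda,\zeta}$ be the local system of rank one on $I$ spanned by the branches of the function $t(k,x)^\lambda k^{-\zeta}$.

\section{Introduction and brief statements of results}\label{Sintro}
When $\fk$ is a symmetric subalgebra, the localization of a simple $(\fg,\fk)$-module is regular holonomic~\cite{BB1}. This is what allows one to study Harish-Chandra modules by means of perverse sheaves. The proof depends on the finiteness of the number of $K$-orbits on $X$, which fails for most reductive subgroups.

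For general $\fk$ the following is known. I.~Penkov and G.~Zuckerman~\cite{PZ1,PZ2} classified the simple modules of finite type whose minimal $\fk$-type is generic. A.~Petukhov~\cite[Theorems 2.1 and 2.3]{P1}, \cite{P2} proved that the localization of every simple module of finite type is holonomic, and that its singular support lies in the isotropic variety $\Lambda$. M.~Kitagawa~\cite{Kit} proved that the number of simple modules is finite once the characters are fixed, bounded the Loewy lengths, and constructed projective objects. His method is to localize Zuckerman functors and to control Bernstein multiplicities of holonomic modules. The regularity theorems known to us, such as those of W.-W.~Li~\cite{Li}, assume that the subgroups involved are spherical.

Our first result replaces ``holonomic'' by ``regular holonomic'' in Petukhov's theorem, with no further hypothesis on $\fk$. It is proved in Section~\ref{Sreg}.

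\begin{theorem}\label{Treg} a) Let $M$ be a finitely generated $(\fg,\fk)$-module of finite type with central character $\chi_\lambda$. Then $\Loc_\lambda M$ is regular holonomic.\\
b) If $M$ is a simple $(\fg,K,\zeta)$-module of finite type with central character $\chi_\lambda$, and $\lambda$, $\zeta$ are rational, then all simple subquotients of $\Loc_\lambda M$ are of geometric origin.\end{theorem}

Regularity is not a consequence of holonomicity and local finiteness alone: for $\fk=0$ the nondegenerate Whittaker modules are holonomic and irregular.

We deduce Theorem~\ref{Treg} from an extension of Casselman's subrepresentation theorem, in its dual form, to arbitrary $K$. The extension has a converse, and so it describes exactly which simple modules have finite type. The two implications are proved in Sections~\ref{Sreg} and~\ref{Sconv}.

\begin{theorem}\label{Tquot} The modules $\mathrm P_\zeta(\fb,\nu)$ have finite length. For a simple $(\fg,K,\zeta)$-module $M$ the following conditions are equivalent:\\
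(1) $M$ has finite type;\\
(2) for every $\fb$ in a dense open subset of $X$, the module $M$ is a quotient of $\mathrm P_\zeta(\fb,\nu)$ for some $\nu$.\end{theorem}

The results of~\cite{P1} confine the components of singular supports to a finite list. The next theorem, proved in Section~\ref{Ssup}, says which members of the list occur.

\begin{theorem}\label{Tsup} The variety $\Lambda$ is Lagrangian of pure dimension $\dim X$. A subvariety of $\mathrm T^*X$ is an irreducible component of $\eV(\Loc_\lambda M)$, for some $\lambda$, $\zeta$ and some simple $(\fg,K,\zeta)$-module $M$ of finite type, if and only if it is an irreducible component of $\Lambda$. Every component occurs already for $\lambda=-\rho$ and $\zeta=0$.\end{theorem}

In the same section we obtain a topological description of the category. By Theorem~\ref{Tsup}, the variety $\Lambda$ in part b) cannot be made smaller.

\begin{corollary}\label{CRH} a) Every coherent $(K,\zeta)$-equivariant $\eD^\lambda(X)$-module with singular support in $\Lambda$ is regular holonomic.\\
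b) The category of $(\fg,K,0)$-modules of finite type with trivial central character is equivalent to the category of $K$-equivariant perverse sheaves on $X$ with microsupport in $\Lambda$.\end{corollary}

Here $(K,\zeta)$-equivariant means weakly $K$-equivariant, with differential $y\mapsto y-\zeta(y)$.

Let $n(\lambda,\zeta)$ be the number of simple $(\fg,K,\zeta)$-modules of finite type with central character $\chi_\lambda$. Its finiteness is Kitagawa's result. In Section~\ref{Snum} we prove an explicit bound, which is attained.

\begin{theorem}\label{Tnum} For all $\lambda$ and $\zeta$,
$$n(\lambda,\zeta)\le\dim H^{d}_c(I,\eL_{\lambda,\zeta}).$$
Equality holds if $\lambda$ is regular and $K$ is a subgroup of $G$ with finitely many orbits on $X$.\end{theorem}

The right-hand side is at most the number of $d$-cells in any semialgebraic cell decomposition of $I$, and this number does not depend on $\lambda$ or $\zeta$.

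We do not obtain an explicit list of the simple modules for general $K$, which is the main open problem in~\cite{PZ2}. Nor do we obtain their exact number. For trivial $K$, for instance, the bound equals $1$ for every $\lambda$, whereas $n(\lambda,0)=0$ unless $\lambda$ is regular and integral.

Several ideas below are borrowed. The description of Zuckerman and Bernstein functors as direct images is found in~\cite{Bien,MP}, and its use for modules of finite type is due to Kitagawa~\cite{Kit}. Counting simple modules by their characters is Harish-Chandra's method; we combine it with the work of R.~Hotta, M.~Kashiwara and V.~Ginzburg~\cite{HK,Gi}. P.~Etingof and T.~Schedler~\cite{ES} use traces and holonomic modules in a similar way. The chains of lines in Section~\ref{Ssup} come from the classical proof that Springer fibres are connected~\cite{St}.

\section{Preliminaries}\label{Spre}
\subsection{Localization}\label{SSloc}
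A weight $\lambda$ is {\it antidominant} if $\alpha^\vee(\lambda)\notin\mathbb Z_{>0}$ for all positive roots $\alpha$. Every central character has the form $\chi_\lambda$ with $\lambda$ antidominant.

\begin{theorem}[A.~Beilinson, J.~Bernstein~\cite{BB1}]\label{TBB} Let $\lambda$ be antidominant. The functor $\Gamma(X,\cdot)$ is exact on quasicoherent $\eD^\lambda(X)$-modules and takes a simple module to a simple module or to zero. Moreover, $\Gamma(X,\Loc_\lambda M)=M$ for every $M$ with central character $\chi_\lambda$. If $\lambda$ is also regular, the two functors are mutually inverse equivalences.\end{theorem}

Let $\tLoc_\lambda V$ be the inverse image of $\Loc_\lambda V$ on the affine variety $G$. It has the following description. The space $\C[G]\otimes V$ carries the flat connection
$$\nabla F=\mathrm dF-(\mathrm dg\,g^{-1})F.$$
This connection commutes with the operators $F(g)\mapsto(\Ad(g)y)F(g)$, $y\in\fg$. The module $\tLoc_\lambda V$ is the quotient of $\C[G]\otimes V$ by the images of the operators
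\begin{equation}\label{Eloc}
\Ad(g)y-(\lambda+\rho)(y),\qquad y\in\mathrm{Lie}\,B.
\end{equation}

\begin{theorem}[A.~Beilinson, J.~Bernstein~{\cite[Theorem 1]{BB2}}]\label{TCas} Let $M$ be a nonzero finitely generated $\fg$-module. Then $M/[\fb,\fb]M\ne0$ for all $\fb$ in a dense open subset of $X$.\end{theorem}

If $M$ has a central character, the Harish-Chandra homomorphism shows that $\U(\fh)$ acts on $M/[\fb,\fb]M$ through a finite-dimensional quotient. Hence, for $\fb$ as in the theorem, the full dual $M^*$ contains a nonzero $\fb$-eigenvector.

\subsection{Regular singularities}\label{SSrs}
We use the following facts from~\cite[Chapters 6 and 7]{HTT}. Regular holonomic modules are stable under subquotients and extensions. Regular holonomic complexes are stable under direct images $f_+$, inverse images $Lf^*$ and tensor products. On such complexes the functor $\Sol\eF=R\mathcal{H}om_{\eD^{an}}(\eF^{an},\EuScript O^{an})$ commutes with inverse images and tensor products. It also takes $f_+$ to $Rf_*$ when $f$ is a proper map between varieties of equal dimension. On a smooth variety $Y$ of dimension $m$,
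\begin{equation}\label{Edual}
H^i(Y,\Omega_Y^\bullet\otimes\eF)^*\cong H_c^{2m-i}(Y,\Sol\eF),
\end{equation}
where $\Omega^j_Y$ is placed in degree $j$.

Let $H$ be a connected linear algebraic group and $\theta$ a character of its Lie algebra. We denote by $\eE_\theta$ the quotient of the algebra $\D(H)$ of differential operators by the left ideal generated by all $R_y-\theta(y)$. This is a connection of rank one with solution $h^\theta$. If $\theta$ vanishes on the Lie algebra of the unipotent radical, then $\eE_\theta$ comes from a torus and is regular. If in addition $\theta$ is rational, $\eE_\theta$ has finite monodromy.

The next lemma is well known.

\begin{lemma}\label{LVerma} The module $\tLoc_\lambda\mathrm M_\fb(\nu)$ is regular holonomic. If $\lambda$ and $\nu$ are rational, its simple subquotients are of geometric origin.\end{lemma}
\begin{proof} Let $B'$ be the Borel subgroup with Lie algebra $\fb$. The group $H=B'\times B$ acts on $G$ by left and right translations, with finitely many orbits. Let $v$ be the highest weight vector. The section $1\otimes v$ generates our module and is an eigenvector of $\mathrm{Lie}\,H$, for a character built from $\nu$ and $\lambda+\rho$. So the module is coherent and $H$-equivariant up to this character. Its singular support lies in the union of the conormal bundles to the orbits, and therefore it is holonomic.

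Each simple subquotient is the minimal extension of a connection on an orbit. The inverse image of this connection on $H$ is a sum of copies of some $\eE_\theta$, where $\theta$ comes from $\nu$ and $\lambda+\rho$. Hence the connection is regular. The image of $\pi_1(H)$ in the fundamental group of the orbit has finite index. So for rational $\lambda$ and $\nu$ the connection has finite monodromy, and its minimal extension is of geometric origin.\end{proof}

\subsection{Associated varieties and singular supports}\label{SSav}
Let $M$ be a finitely generated $(\fg,K,\zeta)$-module. Then $\mathrm V(M)\subset\fk^\perp$, and
\begin{equation}\label{Eft}
M\text{ has finite type}\iff\mathrm V(M)\subset\mathrm N_K(\fg^*),
\end{equation}
see~\cite[Subsection 3.5]{P1}. Since $\gr\Loc_\lambda M$ is a quotient of $\phi_X^*\gr M$, we have $\eV(\Loc_\lambda M)\subset\phi_X^{-1}(\mathrm V(M))$. If $\lambda$ is regular and antidominant and $M$ has central character $\chi_\lambda$, then $\mathrm V(M)=\phi_X(\eV(\Loc_\lambda M))$, see~\cite{BoBr} and~\cite[Subsection 3.6]{P1}.

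Let $\pi:X\to X'$ be a smooth projective morphism. Put $Y=X\times_{X'}\mathrm T^*X'$, and let $j:Y\to\mathrm T^*X$ be the inclusion and $\varpi:Y\to\mathrm T^*X'$ the projection.

\begin{theorem}[G.~Laumon~\cite{La}]\label{TLau} Let $\eM$ be a coherent $\eD(X)$-module. The singular supports of the modules $H^i\pi_+\eM$ lie in $\varpi(Y\cap\eV(\eM))$. In the Grothendieck group of coherent sheaves supported on this set,
$$\sum_i(-1)^i[\gr H^i\pi_+\eM]=[R\varpi_*(Lj^*\gr\eM\otimes\omega_{X/X'})].$$\end{theorem}

\subsection{The Harish-Chandra system}
Let $\ad\fg\subset\D(G)$ be the space of vector fields of the conjugation action, and put $\mathbf N=\D(G)/\D(G)\ad\fg$. Let $\tilde G=\{(g,x)\in G\times X\mid gx=x\}$, with its natural maps $p:\tilde G\to G$ and $t:\tilde G\to T$.

\begin{theorem}[V.~Ginzburg~{\cite[Section 1]{Gi}}]\label{TGin} The radial part map identifies $\mathbf N^G$ with $\D(T)^W$ and restricts to the Harish-Chandra isomorphism $\mathrm Z(\fg)\to\mathrm S(\fh)^W$. Thus $\mathbf N$ is a $(\D(G),\D(T)^W)$-bimodule. For every finitely generated $\D(T)$-module $A$, the complex $p_+t^*A$ is concentrated in degree zero and is isomorphic to $\mathbf N\otimes_{\D(T)^W}A$.\end{theorem}

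The first assertion is due to T.~Levasseur and J.~T.~Stafford, and the last one builds on~\cite{HK}. The paper~\cite{Gi} uses the dot action of $W$. We have passed to the usual action by conjugating with the invertible function $e^\rho$ on $T$.

\section{The Bernstein functor}\label{SBer}
The group $K$ acts on $\C[K]\otimes V$ by left translations, and this action descends to $\Pi_\zeta V$. It makes $\Pi_\zeta V$ a $(\fg,K,\zeta)$-module. To see this, let $y\in\fk$ and write $\Ad(k^{-1})y=\sum_ic_i(k)y_i$ in a basis $y_i$ of $\fk$. The differential of the translation action sends $y$ to $-\sum_ic_iR_{y_i}$. Since $\fk$ is unimodular, $\sum_iR_{y_i}c_i=0$. Therefore
$$y\cdot F-\zeta(y)F+\sum_ic_iR_{y_i}F=\sum_ic_i\,(y_i*F)=\sum_iy_i*(c_iF),$$
and the right-hand side vanishes in $\Pi_\zeta V$. Note also that if $V$ has a central character, then $\Pi_\zeta V$ has the same one.

Let $M=\bigoplus_EM_E$ be the decomposition of a $(\fg,K,\zeta)$-module into $K$-isotypic components, and put $\widehat M=\prod_EM_E$. The actions of $\fg$ and $K$ extend to $\widehat M$. All integrals below are taken over a fixed maximal compact subgroup $K_c\subset K$, with respect to the normalized Haar measure. The following adjunction is standard, cf.~\cite[Chapter II]{KV}. We include the proof because we need the formula.

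\begin{lemma}\label{Ladj} There is a bijection $\Hom_\fg(V,\widehat M)\to\Hom_\fg(\Pi_\zeta V,M)$, $\psi\mapsto\Psi$, given by
\begin{equation}\label{EPsi}
\Psi(F)=\int k\,\psi(F(k))\,dk.
\end{equation}\end{lemma}
\begin{proof} By the Peter--Weyl theorem, formula \eqref{EPsi} is a bijection between linear maps $\psi:V\to\widehat M$ and $K$-equivariant maps $\Psi:\C[K]\otimes V\to M$. For $x\in\fg$ put $x_k=\Ad(k^{-1})x$. Then
$$\Psi(x\cdot F)-x\Psi(F)=\int k\big(\psi(x_kF(k))-x_k\psi(F(k))\big)\,dk.$$
The maps $k\mapsto x_k$ generate $\C[K]\otimes\fg$ over $\C[K]$. Hence $\Psi$ commutes with $\fg$ if and only if $\psi$ does. In that case $\Psi(y*F)$ is the integral of $R_y$ applied to the function $k\mapsto k\,\psi(F(k))$, so it is zero and $\Psi$ descends to $\Pi_\zeta V$. Finally, every $\fg$-homomorphism $\Pi_\zeta V\to M$ is $K$-equivariant, because $K$ is connected.\end{proof}

Consider the maps
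$$\mathrm{pr},q:K\times G\to G,\qquad\mathrm{pr}(k,g)=g,\quad q(k,g)=\iota(k)^{-1}g.$$
We regard the connection $\eE_{-\zeta}$ on $K$ also as a connection on $K\times G$.

\begin{proposition}\label{Pint} For every $\fg$-module $V$ and every $\lambda$,
$$\tLoc_\lambda\Pi_\zeta V\cong H^0\,\mathrm{pr}_+\big(q^*\tLoc_\lambda V\otimes\eE_{-\zeta}\big).$$\end{proposition}
\begin{proof} For $h=k^{-1}g$ we have $\mathrm dh\,h^{-1}=-k^{-1}\mathrm dk+\Ad(k^{-1})(\mathrm dg\,g^{-1})$. Hence $q^*(\C[G]\otimes V)\otimes\eE_{-\zeta}$ is the space $\C[G]\otimes\C[K]\otimes V$ with the connection
$$\mathrm d+k^{-1}\mathrm dk-\zeta(k^{-1}\mathrm dk)-\Ad(k^{-1})(\mathrm dg\,g^{-1}).$$
Its covariant derivative along $R_y$, $y\in\fk$, is the operator $y*$ of \eqref{Eact}. Along $G$ it is the connection of Subsection~\ref{SSloc} for the $\fg$-module $\C[K]\otimes V$. The operators \eqref{Eloc} pull back to $\Ad(k^{-1})\Ad(g)y-(\lambda+\rho)(y)$, and these are the operators \eqref{Eloc} for the $\fg$-module $\C[K]\otimes V$.

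The functor $H^0\mathrm{pr}_+$ is the top cohomology of the relative de Rham complex. Since $K$ is affine and has a bi-invariant volume form, this is the quotient by the images of the covariant derivatives along all $R_y$. Thus both sides of the asserted isomorphism are the quotient of $\C[G]\otimes\C[K]\otimes V$ by the images of the same two families of operators, and they carry the same connection.\end{proof}

\begin{corollary}\label{CP} For all $\lambda,\zeta,\fb,\nu$ the module $\Loc_\lambda\mathrm P_\zeta(\fb,\nu)$ is regular holonomic. If $\lambda,\zeta,\nu$ are rational, its simple subquotients are of geometric origin. The $\fg$-module $\mathrm P_\zeta(\fb,\nu)$ has finite length.\end{corollary}
\begin{proof} The first two claims follow from Lemma~\ref{LVerma} and Proposition~\ref{Pint}, since both properties are preserved by the operations involved. For the last one, choose an antidominant $\lambda$ with $\chi_\lambda=\chi_{\nu+\rho}$. Then $\Loc_\lambda\mathrm P_\zeta(\fb,\nu)$ has finite length, and Theorem~\ref{TBB} applies.\end{proof}

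\section{Regularity of $(\fg,\fk)$-modules of finite type}\label{Sreg}
We begin with one half of Theorem~\ref{Tquot}.

\begin{proof}[Proof of Theorem~\ref{Tquot}, (1)$\Rightarrow$(2)] The space $M^\vee=\bigoplus_EM_E^*$ is a $\fg$-submodule of $M^*$. As all $M_E$ are finite-dimensional, taking annihilators is a bijection between the submodules of $M$ and those of $M^\vee$. So $M^\vee$ is simple. For the same reason $(M^\vee)^*=\widehat M$.

Apply Theorem~\ref{TCas} and the remark after it to $M^\vee$. For all $\fb$ in a dense open subset of $X$ we get a nonzero $\fb$-eigenvector in $\widehat M$, that is, a nonzero homomorphism $\mathrm M_\fb(\nu)\to\widehat M$ for some $\nu$. Lemma~\ref{Ladj} turns it into a nonzero homomorphism $\mathrm P_\zeta(\fb,\nu)\to M$. This map is surjective because $M$ is simple.\end{proof}

Comparing central characters, we see that $\nu+\rho\in W\lambda$ if $M$ has central character $\chi_\lambda$. This gives a short proof of Kitagawa's finiteness theorem.

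\begin{corollary}[cf.~\cite{Kit}]\label{Cfin} The number $n(\lambda,\zeta)$ is finite.\end{corollary}
\begin{proof} Countably many dense open subsets of $X$ have a common point $\fb$. Hence any countable set of the modules in question consists of quotients of the single module $\bigoplus_{w\in W}\mathrm P_\zeta(\fb,w\lambda-\rho)$, which has finite length.\end{proof}

Now let $\fk$ be any subalgebra which is reductive in $\fg$, and let $\fz$ be its centre. Let $Z\subset G$ be the smallest torus whose Lie algebra $\bar\fz$ contains $\fz$. Let $\bar K$ be the product of $Z$ and the simply connected group of $[\fk,\fk]$. Its Lie algebra is the algebraic hull $\bar\fk=[\fk,\fk]\oplus\bar\fz$ of $\fk$.

\begin{lemma}\label{Lhull} Let $M$ be a finitely generated $(\fg,\fk)$-module of finite type. Then $M$ is a $(\fg,\bar\fk)$-module of finite type. There is a finite set of characters $\zeta$ of $\bar\fk$ such that every simple subquotient of $M$ is a $(\fg,\bar K,\zeta)$-module for one of them.\end{lemma}
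\begin{proof} The centralizer of $\fk$ in $\fg$ is algebraic and contains $\fz$, so it contains $\bar\fz$. Therefore $\bar\fz$ preserves the generalized $\fk$-isotypic components of $M$. These are finite-dimensional, which proves the first claim.

Since $M$ is generated by a finite-dimensional $\bar\fk$-submodule, the generalized weights of $\bar\fz$ on $M$ lie in finitely many cosets of the character lattice of $Z$. A simple subquotient is generated by a $\bar\fz$-eigenvector. So $\bar\fz$ acts on it semisimply, with weights in one of these cosets. We take for $\zeta$ a representative of the coset, extended by zero to $[\fk,\fk]$.\end{proof}

\begin{corollary}\label{Clen} Let $M$ be a $(\fg,\fk)$-module of finite type with a central character. If $M$ is finitely generated, or is a $(\fg,K,\zeta)$-module, then $M$ has finite length.\end{corollary}
\begin{proof} By Lemma~\ref{Lhull} and Corollary~\ref{Cfin}, $M$ has only finitely many simple subquotients $M_1,\dots,M_r$ up to isomorphism. Choose a simple $\fk$-submodule $E_i\subset M_i$. Every nonzero subquotient of $M$ has a simple subquotient, so some $E_i$ occurs in it. Hence the length of $M$ is at most $\sum_i[M:E_i]<\infty$.\end{proof}

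\begin{proof}[Proof of Theorem~\ref{Treg}] The functor $\Loc_\lambda$ is right exact, and regular holonomic modules are stable under quotients and extensions. By Corollary~\ref{Clen} we may therefore assume that $M$ is simple. By Lemma~\ref{Lhull} we may assume that it is a $(\fg,K,\zeta)$-module. Then $M$ is a quotient of some $\mathrm P_\zeta(\fb,\nu)$ with $\nu+\rho\in W\lambda$, and $\Loc_\lambda M$ is a quotient of $\Loc_\lambda\mathrm P_\zeta(\fb,\nu)$. If $\lambda$ is rational, so is $\nu$. Both parts now follow from Corollary~\ref{CP}.\end{proof}

\section{Quotients of generic principal series}\label{Sconv}
In this section we finish the proof of Theorem~\ref{Tquot}. The idea is that the action of $\fg$ on a $\fb$-eigenvector of $\widehat M$ can be imitated by differentiating the eigenvector with respect to $\fb$. Differentiation does not enlarge the span of its isotypic components. We make this precise by using derivations of the field $\C$.

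\begin{proof}[Proof of Theorem~\ref{Tquot}, (2)$\Rightarrow$(1)] Write $M_E=E\otimes\Hom_K(E,M)$ and choose bases of both factors. This gives a countable basis of $M$. Since $M$ has a central character, only finitely many weights $\nu$ can occur in (2). Fix a countable subfield $\C_0\subset\C$ with the following properties:
\begin{itemize}
\item $G$, $B$, the open set in (2) and these weights $\nu$ are defined over $\C_0$;
\item the $\C_0$-form $\fg_0$ of $\fg$ acts on $M$ by matrices with entries in $\C_0$.
\end{itemize}
Let $\fb_0\subset\fg_0$ be the $\C_0$-form of $\mathrm{Lie}\,B$.

Choose a point $g\in G(\C)$ which is generic over $\C_0$. It defines an embedding $\C_0(G)\subset\C$. The Borel subalgebra $\fb=\Ad(g)\mathrm{Lie}\,B$ lies in the open set of (2), so $M$ is a quotient of some $\mathrm P_\zeta(\fb,\nu)$. By Lemma~\ref{Ladj},
$$S:=\{v\in\widehat M\mid(\Ad(g)y)v=\nu(y)v\text{ for all }y\in\fb_0\}\cong\Hom_\fg(\mathrm P_\zeta(\fb,\nu),M).$$
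This space is nonzero. It is finite-dimensional by Corollary~\ref{CP} and Schur's lemma.

For $x\in\fg_0$, the right invariant vector field with value $x$ at the identity is a derivation of $\C_0(G)$ over $\C_0$. Extend it to a derivation $\partial_x$ of $\C$. Let $\partial_x$ act on coordinates in $\fg=\fg_0\otimes_{\C_0}\C$ and in $\widehat M$. Then
$$\partial_x(zv)=(\partial_xz)v+z\,\partial_xv,\qquad\partial_x(\Ad(g)y)=[x,\Ad(g)y]$$
for $z\in\fg$, $v\in\widehat M$ and $y\in\fg_0$. In particular, $\partial_x$ commutes with the action of $\fg_0$. Let $v\in S$, $y\in\fb_0$ and $z=\Ad(g)y$. We have
$$z(\partial_xv)=\nu(y)\partial_xv-[x,z]v,\qquad z(xv)=\nu(y)xv-[x,z]v.$$
Subtracting, we get
\begin{equation}\label{Econn}
xv-\partial_xv\in S\qquad(x\in\fg_0,\ v\in S).
\end{equation}

Let $S'\subset\widehat M$ be the smallest $\C$-subspace which contains $S$ and is stable under all $\partial_x$. The set $\{v\in S'\mid\fg_0v\subset S'\}$ is a $\C$-subspace. It contains $S$ by \eqref{Econn}, and it is stable under all $\partial_x$. So it equals $S'$, and $S'$ is a $\fg$-submodule of $\widehat M$.

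For each $E$, the $E$-components of the vectors of $S$ involve only finitely many basis vectors of $\Hom_K(E,M)$. Let $A_E\subset M_E$ be the tensor product of $E$ with the span of these basis vectors. It is finite-dimensional, and stable under $K$ and under all $\partial_x$. Hence $S'\subset\prod_EA_E$.

A nonzero vector of $S$ defines a homomorphism $\psi:\mathrm M_\fb(\nu)\to\widehat M$ with image in $S'$. By \eqref{EPsi}, the image of $\Psi$ lies in $\bigoplus_EA_E$. But $\Psi$ is nonzero and hence surjective. Therefore $M_E=A_E$ for all $E$, and $M$ has finite type.\end{proof}

\section{Singular supports of modules of finite type}\label{Ssup}
We identify $\fg^*$ with $\fg$ by the Killing form. Then $\mathrm T^*X$ consists of the pairs $(x,\xi)$ with $\xi$ in the nilradical $\mathfrak n_x$ of the Borel subalgebra $x$, and $\phi_X(x,\xi)=\xi$.

For a simple root $\alpha$, let $\pi:X\to X_\alpha$ be the corresponding $\mathbb P^1$-bundle, and let $Y$ and $\varpi$ be as in Theorem~\ref{TLau}. Then $Y$ is a smooth hypersurface in $\mathrm T^*X$. We call the fibres of $\varpi$, for all $\alpha$, {\it lines}. A line has the form $\ell\times\{\xi\}$, where $\ell$ is a fibre of $\pi$ and $\xi$ lies in the nilradical of the corresponding minimal parabolic subalgebra.

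\begin{lemma}[cf.~\cite{St}]\label{Lchain} Any two points of a fibre of $\phi_X$ are joined by a chain of lines.\end{lemma}
\begin{proof} Let $\xi\in\mathfrak n_x\cap\mathfrak n_{x'}$. Choose a Cartan subalgebra common to $x$ and $x'$, and a minimal gallery $x=x_0,\dots,x_l=x'$ of Borel subalgebras containing it. A root which is positive for $x$ and for $x'$ is positive for every $x_i$. Hence $\xi\in\mathfrak n_{x_{i-1}}\cap\mathfrak n_{x_i}$, and this is the nilradical of the minimal parabolic subalgebra containing $x_{i-1}$ and $x_i$.\end{proof}

\begin{lemma}\label{Lline} Let $\eM$ be a holonomic $\eD(X)$-module and $u\in\mathrm T^*X_\alpha$. Suppose that the line $\varpi^{-1}(u)$ meets $\eV(\eM)$ but is not contained in it. Then $u\in\eV(H^i\pi_+\eM)$ for some $i$.\end{lemma}
\begin{proof} The map $\varpi:Y\cap\eV(\eM)\to\mathrm T^*X_\alpha$ is proper and has a finite fibre over $u$. So it is finite over an open neighbourhood $\Omega$ of $u$.

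The lines are the characteristic curves of the hypersurface $Y$. Hence a closed Lagrangian subvariety contained in $Y$ is a union of lines. It follows that no component of $\eV(\eM)$ which lies in $Y$ meets $\varpi^{-1}(\Omega)$.

Thus over $\Omega$ the divisor $Y$ meets the characteristic cycle $\mathrm{CC}(\eM)$ properly. The intersection $Y\cdot\mathrm{CC}(\eM)$ is an effective cycle of pure dimension $\dim X_\alpha$ with support $Y\cap\eV(\eM)$. Comparing multiplicities in Theorem~\ref{TLau}, we get
$$\sum_i(-1)^i\,\mathrm{CC}(H^i\pi_+\eM)=\varpi_*\big(Y\cdot\mathrm{CC}(\eM)\big)\quad\text{on }\Omega.$$
Since $\varpi$ is finite on the support, the right-hand side is an effective cycle whose support contains $u$.\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tsup}] Let $\Sigma\subset\Lambda$ be the union of the singular supports of all $K$-equivariant holonomic $\eD(X)$-modules $\eM$ with $\eV(\eM)\subset\Lambda$. We show that $\Sigma=\Lambda$.

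First, $\Sigma$ meets $\phi_X^{-1}(\xi)$ for every $\xi\in\fk^\perp\cap\mathrm N_K(\fg^*)$. By the Hilbert--Mumford criterion, $\xi$ is a sum of vectors of positive weight for some one-parameter subgroup of $K$. Let $P\subset G$ be the parabolic subgroup whose Lie algebra $\fp$ is the sum of the nonnegative weight spaces. Then $\xi\in\fp^\perp\subset\mathrm N_K(\fg^*)$. The orbit $K\cdot eP\subset G/P$ is closed, since $\iota^{-1}(P)$ is parabolic in $K$. Its preimage $Q$ in $X$ is smooth, closed and $K$-stable. As in~\cite[Section 4]{P1}, the conormal bundle of $Q$ has image $K(\fp^\perp\cap\fk^\perp)$ under $\phi_X$. So this bundle lies in $\Lambda$ and meets $\phi_X^{-1}(\xi)$. It is the singular support of the direct image of $\EuScript O(Q)$.

Second, $\Sigma$ contains every line which it meets. Suppose that a line $\varpi^{-1}(u)$ meets $\eV(\eM)$, with $\eM$ as above, and is not contained in it. By Lemma~\ref{Lline}, the line lies in the singular support of $\eM'=\pi^*H^i\pi_+\eM$ for some $i$. The module $\eM'$ is holonomic and $K$-equivariant. Its singular support is a union of lines meeting $\eV(\eM)$, by Theorem~\ref{TLau}. Since $\phi_X$ is constant on lines, $\eV(\eM')\subset\Lambda$.

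Lemma~\ref{Lchain} now gives $\Sigma=\Lambda$. In the definition of $\Sigma$ it is enough to take simple modules $\eM$. By Theorem~\ref{TBB} and Subsection~\ref{SSav}, these are the localizations of the simple $(\fg,K,0)$-modules of finite type with trivial central character. There are finitely many of them by Corollary~\ref{Cfin}. Hence $\Lambda$ is the union of their singular supports. In particular $\Lambda$ is Lagrangian of pure dimension $\dim X$, and each of its components is a component of one of these singular supports.

Conversely, let $M$ be any simple $(\fg,K,\zeta)$-module of finite type. Then $\eV(\Loc_\lambda M)\subset\Lambda$ by Subsection~\ref{SSav}. Every component of $\eV(\Loc_\lambda M)$ has dimension $\dim X$, so it is a component of $\Lambda$.\end{proof}

\begin{proof}[Proof of Corollary~\ref{CRH}] a) Tensoring with a $G$-equivariant line bundle changes neither the singular support nor the inverse image on $G$. So we may assume that $\lambda$ is regular and antidominant. Then the module is $\Loc_\lambda M$ for a finitely generated $(\fg,K,\zeta)$-module $M$, and $\mathrm V(M)\subset\phi_X(\Lambda)$. By \eqref{Eft}, $M$ has finite type, and Theorem~\ref{Treg} applies.

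b) By Corollary~\ref{Clen}, Theorem~\ref{TBB} and Subsection~\ref{SSav}, the first category is equivalent to that of coherent $K$-equivariant $\eD(X)$-modules with singular support in $\Lambda$. These are regular holonomic by a). The Riemann--Hilbert correspondence preserves equivariance and takes singular support to microsupport.\end{proof}

\section{The number of simple modules}\label{Snum}
Fix $\lambda$ and $\zeta$. Let $\U_\lambda=\U(\fg)/\U(\fg)\Ker\chi_\lambda$ and $\mathrm R=\Pi_\zeta\U_\lambda$. Right multiplication in $\U_\lambda$ makes $\mathrm R$ a $\fg$-bimodule. Let $[\fg,\mathrm R]$ be the span of the elements $x\cdot F-F\cdot x$, where $x\in\fg$ and $F\in\mathrm R$.

\begin{lemma}\label{Ltr} We have $n(\lambda,\zeta)\le\dim\mathrm R/[\fg,\mathrm R]$.\end{lemma}
\begin{proof} Let $M$ be a $(\fg,K,\zeta)$-module of finite type with central character $\chi_\lambda$. By Lemma~\ref{Ladj}, each $F\in\mathrm R$ defines an operator on $M$,
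$$F_M:m\mapsto\int k\,(F(k)m)\,dk,$$
and $(x\cdot F)_M=xF_M$, $(F\cdot x)_M=F_Mx$. The image of $F_M$ lies in finitely many isotypic components, so $F_M$ has finite rank. Thus $\Theta_M(F)=\tr F_M$ is a linear function on $\mathrm R/[\fg,\mathrm R]$.

Let $M_1,\dots,M_r$ be simple and pairwise non-isomorphic. Choose $E$ with $(M_1)_E\ne0$. By the density theorem, some $u\in\U_\lambda$ acts as the identity on $(M_1)_E$ and as zero on $(M_i)_E$ for $i>1$. Let $e_E\in\C[K]$ be the function which acts as the projector onto the $E$-isotypic component. Then $\Theta_{M_i}(e_E\otimes u)$ is nonzero exactly when $i=1$. The same argument applies to the other indices, so the functions $\Theta_{M_i}$ are linearly independent.\end{proof}

\begin{lemma}\label{LHH} We have $\dim\mathrm R/[\fg,\mathrm R]\le\dim H^d_c(I,\eL_{\lambda,\zeta})$. The right-hand side does not change when $\lambda$ is replaced by $w\lambda$, $w\in W$.\end{lemma}
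\begin{proof} For a $\D(T)^W$-module $A$ put
$$\Phi(A)=H^d\big(K,\ \Omega_K^\bullet\otimes\iota^*(\mathbf N\otimes_{\D(T)^W}A)\otimes\eE_{-\zeta}\big),$$
where $\iota^*$ is the underived inverse image. As $K$ is affine of dimension $d$, this functor is right exact. Let $\mathfrak m\subset\mathrm S(\fh)^W$ be the maximal ideal corresponding to $\chi_\lambda$, and put $A_\lambda=\D(T)^W/\D(T)^W\mathfrak m$.

{\it Step 1: $\mathrm R/[\fg,\mathrm R]\cong\Phi(A_\lambda)$.} Write $\D(G)=\C[G]\otimes\U(\fg)$, with $\U(\fg)$ embedded by left invariant operators. Then $\D(G)/\D(G)\Ker\chi_\lambda=\C[G]\otimes\U_\lambda$, and $R_y$ acts on this module by $F\mapsto R_yF+yF$.

The vector field $\ad x$ is, up to sign, the difference of $R_x$ and the right invariant field with value $x$ at the identity. Right multiplication by $R_x$ sends $F$ to $Fx$. The right invariant field commutes with $\U(\fg)$, so right multiplication by it sends $F(g)$ to $(\Ad(g^{-1})x)F(g)$. Hence $\mathbf N\otimes_{\D(T)^W}A_\lambda=\mathbf N/\mathbf N\Ker\chi_\lambda$ is the quotient of $\C[G]\otimes\U_\lambda$ by all elements
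$$(\Ad(g^{-1})x)F(g)-F(g)x.$$
Now pull back to $K$ and tensor with $\eE_{-\zeta}$. We get the quotient of $\C[K]\otimes\U_\lambda$ by all $x\cdot F-F\cdot x$, and $R_y$ acts on it as $y*$. The top de Rham cohomology of this module is $\mathrm R/[\fg,\mathrm R]$.

{\it Step 2: $\dim\Phi(A_\lambda)\le\dim\Phi(\eE_\lambda)$.} Put $C=\mathrm S(\fh)/\mathrm S(\fh)\mathfrak m$. Averaging over $W$ gives $A_\lambda=(\D(T)\otimes_{\mathrm S(\fh)}C)^W$. The powers of the nilradical of $C$ form a finite $W$-stable filtration, which induces a filtration of $A_\lambda$.

The local summand of $C$ at $\lambda$ is the coinvariant algebra of the stabilizer $W_\lambda$, and so it is the regular representation of $W_\lambda$. Therefore $\gr C\cong\bigoplus_{w\in W}\C_{w\lambda}$, where $W$ permutes the summands simply transitively. It follows that
$$\gr A_\lambda\cong\Big(\bigoplus_{w\in W}\eE_{w\lambda}\Big)^W\cong\eE_\lambda$$
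as $\D(T)^W$-modules. The inequality follows from the right exactness of $\Phi$. We also see that $\Phi(\eE_\lambda)$ depends only on the orbit $W\lambda$.

{\it Step 3: $\Phi(\eE_\lambda)^*\cong H^d_c(I,\eL_{\lambda,\zeta})$.} By Theorem~\ref{TGin}, $\mathbf N\otimes_{\D(T)^W}\eE_\lambda=p_+t^*\eE_\lambda$. This module is regular holonomic, and its solution complex is $Rp_*(\C t^\lambda)$. Replacing $\iota^*$ by $L\iota^*$ does not change the top de Rham cohomology. So \eqref{Edual} gives
$$\Phi(\eE_\lambda)^*\cong H^d_c\big(K,\ \iota^{-1}Rp_*(\C t^\lambda)\otimes\C k^{-\zeta}\big).$$
Since $I=K\times_G\tilde G$ and $p$ is proper, base change identifies this space with $H^d_c(I,\eL_{\lambda,\zeta})$.\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tnum}] The inequality follows from Lemmas~\ref{Ltr} and~\ref{LHH}. Assume now that $K\subset G$ has finitely many orbits on $X$ and that $\lambda$ is regular. By Lemma~\ref{LHH} we may take $\lambda$ antidominant. We prove the opposite inequality.

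In this case every simple $(\fg,K,\zeta)$-module $M$ has finite type. Indeed, by Theorem~\ref{TCas} there is a nonzero $\fb$-eigenvector $f\in M^*$ with $\fb$ in the open $K$-orbit, so that $\U(\fg)=\U(\fb)\U(\fk)$. Consider the $K$-equivariant map $M\to\C[K]$ which sends $m$ to the function $f(k^{-1}m)$. Its kernel is $\{m\mid f(\U(\fg)m)=0\}$. This is a proper submodule, so it is zero.

By the Beilinson--Bernstein classification~\cite{BB1,Ka}, $n(\lambda,\zeta)$ is therefore the sum, over the orbits $Q=Kx$, of the following numbers $n_Q$. Let $S=K_x$, and let $\theta$ be the character of $\mathrm{Lie}\,S$ obtained by restricting $\lambda\circ\mathrm dt-\zeta$. Then $n_Q$ is the number of simple rational $S$-modules on which $\mathrm{Lie}\,S$ acts by $\theta$. (The shift by $\rho$ is the differential of a character of $S$ and does not affect the count.) The group $S$ lies in a Borel subgroup of $G$, so it is diagonalizable modulo its unipotent radical. Hence $n_Q=|\pi_0(S)|$ if $\theta$ integrates to a character of the identity component $S^\circ$, and $n_Q=0$ otherwise.

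The part of $I$ lying over $Q$ is $I_Q=K\times_SS$, where $S$ acts on itself by conjugation. It is smooth of complex dimension $d$, so $H^d_c(I_Q,\eL_{\lambda,\zeta})\cong H_d(I_Q,\eL_{\lambda,\zeta})$ by Poincar\'e duality. Choose $x\in Q$ so that $S_c=S\cap K_c$ is a maximal compact subgroup of $S$. The group $S_c$ is commutative, and $I_Q$ is homotopy equivalent to
$$K_c\times_{S_c}S_c=(K_c/S_c)\times S_c.$$
This is a closed manifold of real dimension $d$ with $|\pi_0(S)|$ components. On it, $\eL_{\lambda,\zeta}$ is the inverse image of the local system on $S_c$ with solution $s^\theta$. Each component contributes at most one dimension to $H_d$, and contributes nothing if $\theta$ does not integrate to $S^\circ$. Thus $\dim H_c^d(I_Q,\eL_{\lambda,\zeta})\le n_Q$. The long exact sequences of the stratification of $I$ by the subsets $I_Q$ give
$$\dim H^d_c(I,\eL_{\lambda,\zeta})\le\sum_Qn_Q=n(\lambda,\zeta).\qedhere$$\end{proof}

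\end{document}
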